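\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\DHo}{\mathcal{D}_H}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
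\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\DM}{\mathcal{DM}^{\text{\'et}}}
\newcommand{\DN}{\mathcal{DN}}
\newcommand{\Cpt}{\mathrm{Cpt}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hdg}{\mathrm{Hdg}^*}
\newcommand{\Nor}{\mathrm{Nor}^*}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{On the six operations and the Hodge realisation\\ in analytic and K\"ahler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to a complex manifold a stable $\infty$-category whose heart is Saito's category of mixed Hodge modules. These categories have pullbacks, tensor products and internal homomorphisms. They have direct images along projective maps and, with real coefficients, along proper K\"ahler maps. This yields the six operations on subvarieties of compact K\"ahler manifolds and on schemes of finite type over Stein compacta. Over the latter we construct Hodge realisations of Voevodsky and Nori motives that commute with the operations. For algebraic varieties we recover the constructions of Saito and Tubach.
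\end{abstract}
\tableofcontents

\section*{Introduction}

On algebraic varieties, the derived categories of Saito's mixed Hodge modules carry the six operations \cite{Sai90}. Tubach \cite[Theorem 0.1]{Tub25} lifted these operations to $\infty$-categories. He deduced realisation functors
\[\DM_c(X)\xrightarrow{\Nor}\Db(\mathcal M_{\mathrm{perv}}(X))\xrightarrow{R_H}\Db(\MHM(X))\]
that commute with the operations and respect weights. His theorem has since been extended to algebraic stacks \cite{Tub25b} and to integral coefficients \cite{RT24}. The second paper also treats Nori motives on excellent $\Q$-schemes. Jacobsen and Terenzi \cite{JT25} gave another proof for Nori motives.

On the Hodge side these results stay within algebraic geometry, although mixed Hodge modules are analytic objects. On an analytic space Saito constructs only cohomological functors $H^kf^*$, $H^kf_*$, and he remarks that it is unclear whether the derived category is a good object there \cite[4.11(ii)]{Sai13}. His mixed Hodge complexes \cite{Sai00} provide proper direct images but not the six operations. Goncharov's construction on compact K\"ahler manifolds \cite{Gon10} is limited to smooth objects. We construct the analytic theory and extend Tubach's theorem to it.

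Call \emph{compactum} the germ of a complex manifold along a compact subset. Examples are compact manifolds, closed balls, and germs along a fibre of a proper map. Arbitrary manifolds are obtained by a limit (Remark \ref{rem:open}).

\begin{thm}[Proposition \ref{prop:t}, Theorems \ref{thm:push}, \ref{thm:heart} and \ref{thm:six}]\label{A}
Let $A$ be a subfield of $\R$. There is a contravariant functor $X\mapsto\DHo(X)$ from compacta to stable symmetric monoidal $\infty$-categories, with a conservative symmetric monoidal natural transformation $\rat$ to constructible complexes of $A$-vector spaces, such that:
\begin{enumerate}
\item $\DHo(X)$ has a bounded weight structure, and a bounded t-structure whose heart is the category $\MHM(X)$ of graded-polarisable mixed Hodge modules.
\item $\DHo(X)$ has internal homomorphisms and a recollement along each analytic subset, both compatible with $\rat$.
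\item If $f$ is projective, or if $A=\R$ and $f$ is proper and K\"ahler, then $f^*$ has a weight-exact right adjoint $f_*$ compatible with $\rat$.
\item $\Hom(\one,\one(p)[i])$ is the analytic Deligne cohomology group $H^i_{\mathcal D}(X,A(p))$ for $i\leqslant 2p$, and is zero for $i>2p$.
\item If $X$ is a projective manifold and $A=\Q$, then $\DHo(X)\simeq\Db(\MHM(X))$, compatibly with Tubach's $\infty$-categorical operations.
\end{enumerate}
\end{thm}

Singular and open spaces are treated through embeddings. A subset is \emph{Zariski locally closed} if it is a difference of two analytic subsets.

\begin{thm}[Theorem \ref{thm:six}]\label{B}
Let $S$ be a compactum. Consider the Zariski locally closed subspaces of projective submersions $P\to S$ or, if $A=\R$, of proper K\"ahler submersions. The functor $\DHo$ extends to these spaces, and it carries the six operations for all holomorphic $S$-maps with Zariski locally closed graph.
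\end{thm}

When $S$ is a point, this is Saito's formalism with compact K\"ahler manifolds in place of projective spaces. When $S$ is Stein, it receives motives.

\begin{thm}[Theorem \ref{thm:real}]\label{C}
Let $S$ be a semianalytic Stein compactum, let $X$ be a finite type $\Os(S)$-scheme, and take $A=\Q$. There are $\infty$-functors
\[\Hdg\colon\DM_c(X)\to\DHo(X),\qquad R_H\colon\DN_c(X)\to\DHo(X)\]
from Voevodsky and Nori motives, with $R_H\circ\Nor\simeq\Hdg$. They commute with the six operations and respect weights, and $R_H$ is t-exact.
\end{thm}

For $S$ a point this is Tubach's theorem over $\C$. It now applies, for instance, to schemes over rings of convergent power series, and to projective families over a ball that are not algebraic.

Here is the method. Tubach obtains his lifts from Nori's theorem on constructible sheaves \cite{Nor02}, whose proof uses Noether normalisation. We replace it by a formal statement: closed immersions, external products and units determine all pullbacks coherently (Proposition \ref{prop:coh}).

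The next difficulty is that analytic subsets need not be cut out by global functions, so that even $i^*$ is missing. We adjoin generic sections of their ideals as new variables. Up to an error of arbitrarily high codimension, these sections do cut out the subsets, as in the approximation of classifying spaces in \cite{BL94,Tot99}. We obtain categories $\Lc(X)$ with weights, pullbacks, tensor products and internal homomorphisms.

We have no control on the higher extension groups of $\Lc(X)$. Its weight structure allows us to replace them by a version of Beilinson's absolute Hodge cohomology \cite{Bei86}. The result is $\DHo(X)$, and the decomposition theorem then produces $f_*$.

We do not treat singular spaces that embed in no manifold. The K\"ahler statements use Mochizuki's hard Lefschetz theorem \cite{Moc22}, only through Theorem \ref{thm:DT}. The projective statements and Theorem \ref{C} do not depend on it.

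\section*{Organisation of the paper.}
Section \ref{s1} fixes the Hodge-theoretic input, and Section \ref{s2} contains the coherence statement. The categories $\Lc(X)$ are built in Section \ref{s3}. In Section \ref{s4} we define $\DHo(X)$, construct direct images and identify the heart. Section \ref{s5} deals with the six operations and the realisations.

\subsection*{Notations and conventions}
Sheaves and Hodge modules have coefficients in a fixed field $A\subset\R$. We write $\map$ for mapping spectra and $\Hom$ for their $\pi_0$, and $H^k$ refers to perverse t-structures. We enlarge the universe so that categories of sheaves are small. Exact functors out of a bounded derived $\infty$-category, in one or several variables, correspond to exact functors out of the heart \cite[\S3.1]{Tub25}. We call this the universal property of $\Db$.

An adjoint is \emph{compatible with $\rat$} if the exchange map is invertible. A natural map between such functors is invertible as soon as it is so for constructible sheaves. We then say that it is invertible \emph{by $\rat$}.

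\section{Recollections.}\label{s1}
\subsection{Compacta.}
We write $|X|$ for the compact set underlying a compactum $X$. Morphisms are germs of holomorphic maps respecting these sets. The resulting category $\Cpt$ has finite products. Analytic subsets, sheaves and Hodge modules on $X$ are germs of such objects on open neighbourhoods of $|X|$. A map $f\colon Y\to X$ is proper, projective, or a closed immersion if it has a representative of this kind with $|Y|=f^{-1}|X|$. A proper map is \emph{K\"ahler} if $Y$ carries a closed real $(1,1)$-form that is positive on $\ker df$.

A compactum is \emph{Stein} if $|X|$ has a basis of Stein neighbourhoods. For any $X$, let $\hat X$ be the germ of $X\times\overline X$ along the diagonal copy of $|X|$, where $\overline X$ is the conjugate manifold. It is Stein by \cite{Gra58}. It is functorial in $X$, and its formation commutes with products. The projection $\hat X\to X$ is a submersion with connected fibres on a cofinal system of neighbourhoods.

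\subsection{Mixed Hodge modules.}
On a complex manifold, mixed Hodge modules form a stack of abelian categories, with an exact weight filtration $W$ and a faithful exact functor $\rat$ to perverse sheaves. We write $\MHM(X)$ for the graded-polarisable ones, and simply call them polarisable. We use the following results of \cite{Sai88} and \cite[\S\S2--3]{Sai90}, which hold in the analytic setting.
\begin{itemize}
\item[(M1)] Polarisable pure modules decompose by strict support, and those of a given weight form a semisimple category. A morphism of perverse sheaves that preserves $F$, from a pure module to one of smaller weight, is zero.
\item[(M2)] The following functors lift to mixed Hodge modules and preserve polarisability: $\boxtimes$; $H^kf^*$ for any $f$; $H^kf_*$ for projective $f$; and $H^kj_!j^*$, $H^kj_*j^*$ for the complement $j$ of an analytic subset. For a closed immersion, $i_*$ is an equivalence onto the modules with the corresponding support. For a submersion of relative dimension $d$, the functor $f^\dagger=f^*[d]$ is exact, and it is fully faithful if the fibres are connected. For a function $g$ and $j$ the inclusion of $\{g\ne0\}$, the functors $j_!j^*$ and $j_*j^*$ are exact. So are the unipotent nearby and vanishing cycles $\psi_g,\varphi_g$ and Beilinson's functor $\xi_g$, and there are exact sequences
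\begin{equation}\label{eq:xi}
0\to\psi_gM\to\xi_gM\to M\to0,\qquad 0\to j_!j^*M\to\xi_gM\to\varphi_gM\to0.
\end{equation}
All these functors commute with $f^\dagger$. On $X\times\C^r$, for data that are algebraic along $\C^r$, they preserve the modules having a polarisable extension to $X\times\PP^r$.
\item[(M3)] If $f$ is non-characteristic for $M$, only one $H^kf^*M$ is nonzero. We still denote it by $f^\dagger M$. Its filtered $\mathscr D$-module is the naive pullback. For a smooth hypersurface $\{g=0\}$ it is $\psi_gM$.
\item[(M4)] Let $Z^\circ\subset X$ be smooth and Zariski locally closed. The lisse modules on $Z^\circ$ that extend to $\MHM(X)$ are the variations of mixed Hodge structure that are admissible with respect to the closure of $Z^\circ$. Admissibility is tested on discs \cite{Kas86}.
\end{itemize}

\subsection{Filtered de Rham complexes.}
On a manifold, give the de Rham algebra $\Omega^\bullet$ its stupid filtration $F$. Let $\Ec$ be the stable $\infty$-category of triples consisting of a complex of $A$-sheaves, a filtered $\Omega^\bullet$-module, and an equivalence between their underlying complexes of $\C$-sheaves. For a compactum, $\Ec(X)$ is the colimit over the neighbourhoods of $|X|$. Extension of scalars makes $\Ec$ a functor $\Cpt^\op\to\CAlg(\Cat)$. For proper $f$, the direct image of sheaves is right adjoint to $f^*$. A mixed Hodge module defines
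\[\delta M=(\rat M,(\DR M,F))\in\Ec(X).\]

The functor $\DR$ from bounded coherent complexes of filtered $\mathscr D$-modules to filtered $\Omega^\bullet$-modules is fully faithful. Indeed, it suffices to treat the free module and pass to graded pieces, where this is Koszul duality (compare \cite[\S2.2]{Sai88}). So $\Hom_\Ec(\delta M,\delta M'[k])$ vanishes for $k<0$. For $k=0$ it consists of the morphisms of perverse sheaves that preserve $F$.

By the explicit formula for $\DR$, the functor $\delta$ commutes with $i_*$, with $\boxtimes$ and with pullback by submersions. The de Rham complex of a variation is flat over $\Omega^\bullet$. So $\delta$ also commutes with all pullbacks of a variation, and with tensoring by one. Finally,
\begin{equation}\label{eq:del}
\map_\Ec(\one,\delta M)=\mathrm{fib}\bigl(R\Gamma(X,\rat M)\to R\Gamma(X,\DR M/F^0)\bigr).
\end{equation}

\begin{lem}\label{lem:depth}
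Let $M$ be pure, with support of dimension $\leqslant d$. The complexes of sheaves $\rat M$ and $\DR M/F^0$ lie in degrees $\geqslant-d$. Their cohomology sheaves of degree $-d$ have no nonzero section supported in an analytic subset of dimension $<d$.
\end{lem}
\begin{proof}
For $\rat M$ this is perversity. The complex $\DR M/F^0$ is a finite extension of complexes $\gr^F\DR M$. By \cite[2.4.3]{Sai88}, each of these is the Grothendieck dual of a coherent complex $G$ in degrees $\leqslant0$, supported on the support of $M$. Such a dual lies in degrees $\geqslant-d$. Its lowest cohomology sheaf is $\mathcal{E}xt^{\dim X-d}(\mathcal H^0G,\omega_X)$, which is zero or pure of dimension $d$.
\end{proof}

Call $f\colon Y\to X$ \emph{good} if it is projective, or if $A=\R$ and it is proper and K\"ahler.

\begin{thm}[Saito, Mochizuki]\label{thm:DT}
Let $f$ be good and let $M\in\MHM(Y)$ be pure of weight $w$. Then $f_*\delta M\simeq\bigoplus_k\delta M_k[-k]$, with $M_k\in\MHM(X)$ pure of weight $w+k$.
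\end{thm}
More precisely, the direct image of the filtered $\mathscr D$-module is strict, its cohomology modules are polarisable Hodge modules, and hard Lefschetz holds. This is \cite[5.3.1]{Sai88} for projective maps. For K\"ahler maps it is the case of Hodge modules of the main theorem of \cite{Moc22}; constant coefficients were considered in \cite{Sai90b}. The Lefschetz class lifts to $\Hom_\Ec(\one,\one(1)[2])$, so Deligne's criterion \cite{Del68} gives the splitting.

\subsection{Weights.}
We use three formal facts \cite{Bon12,Sos19}; for the first, see also \cite[\S4.5]{Sai90}.
\begin{itemize}
\item[(W1)] Suppose an abelian category has a finite exact weight filtration, and the objects of each weight form a semisimple category. Then $\mathrm{Ext}^k(M,M')=0$ for $M,M'$ pure of weights $w,w'$ and $k>w-w'$.
\item[(W2)] Suppose a stable $\infty$-category is generated by an additive subcategory $\mathcal H$ with connective mapping spectra. Then it has a bounded weight structure, and it is the \emph{stable envelope} of $\mathcal H$: exact functors out of it correspond to additive functors out of $\mathcal H$. Every additive $\infty$-category has such an envelope.
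\item[(W3)] Suppose a stable $\infty$-category is generated by semisimple abelian full subcategories $\mathcal S_w$, with $\Hom(\mathcal S_w,\mathcal S_{w'}[k])=0$ unless $0<k\leqslant w-w'$ or $k=0=w-w'$. Then the extension closure of the $\mathcal S_w$ is the heart of a bounded t-structure. It has a functorial exact weight filtration with $\gr_w^W\in\mathcal S_w$.
\end{itemize}

\section{Higher categorical enhancements.}\label{s2}
Let $\Cc$ be a category with finite products. Let $\Cc^\cl$ be a subcategory of \emph{closed} morphisms, stable under products and containing every morphism that has a retraction. Closed immersions of compacta are an example.

Let $G\colon(\Cc^\cl)^\op\to\Cat$ be lax symmetric monoidal, with operations $i^*$ and $\boxtimes$. Put $M\otimes N=\Delta^*(M\boxtimes N)$. We say that $G$ \emph{has units} if there are objects $\one_X$ such that $\one_X\otimes-$ is an equivalence, $i^*\one_X\simeq\one_Y$ for closed $i\colon Y\to X$, and $\one_X\boxtimes\one_{X'}\simeq\one_{X\times X'}$. No coherence is required of these isomorphisms. They give $\one_X\otimes\one_X\simeq\one_X$, hence $\one_X\otimes-\simeq\id$.

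\begin{prop}\label{prop:coh}
If $G$ has units, there is a functor $G^\natural\colon\Cc^\op\to\CAlg(\Cat)$ with values $(G(X),\otimes)$ such that
\[f^*\simeq\gamma_f^*(-\boxtimes\one_Y)\]
for $f\colon Y\to X$ with graph $\gamma_f\colon Y\to X\times Y$. It is natural for monoidal transformations that preserve units. If $G$ is the restriction of $G'\colon\Cc^\op\to\CAlg(\Cat)$, then $G^\natural\simeq G'$.
\end{prop}
\begin{proof}
Let $\mathcal O$ be the category of finite families $(X_i)_{i\in I}$ in $\Cc$. A morphism to $(Y_l)_{l\in L}$ is a partially defined surjection $\alpha$ from $I$ to $L$, together with closed maps $Y_l\to\prod_{\alpha(i)=l}X_i$. Then $G$ defines a functor $\Phi\colon\mathcal O\to\Cat$ sending $(X_i)$ to $\prod G(X_i)$.

Let $\mathrm{Surj}$ be the category of finite sets and partially defined surjections. Since diagonals are closed, $((X_i)_I,T)\mapsto(X_i)_{I\times T}$ is a functor $\mathcal O\times\mathrm{Surj}\to\mathcal O$. It lifts $\Phi$ to non-unital symmetric monoidal $\infty$-categories. The values and transition functors are quasi-unital by hypothesis. So $\Phi$ lifts uniquely to $\CAlg(\Cat)$ by \cite[Corollary 5.4.4.7]{HA}.

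Let $J$ be the category of chains $\sigma=(X_0\leftarrow\dots\leftarrow X_n)$ in $\Cc$, with one arrow $\sigma\to\sigma\phi$ for each increasing injection $\phi\colon[m]\to[n]$. Define $u\colon J\to\mathcal O$ by $u(\sigma)=(X_0,\dots,X_n)$, letting $\phi$ act through the partial map $\alpha(k)=\min\{l:\phi(l)\geqslant k\}$. The maps $X_{\phi(l)}\to\prod_{\alpha(k)=l}X_k$ have retractions, so they are closed. Omitting $X_0$ gives a second functor $u'$ and a transformation $u\to u'$.

Let $\Psi(\sigma)$ be the fibre of $\Phi u(\sigma)\to\Phi u'(\sigma)$ over the unit. Then $\Psi(\sigma)\simeq G(X_0)$. An arrow with $\phi(0)=0$ acts as the identity, and deleting $X_0$ acts by $\gamma_f^*(-\boxtimes\one)$, where $f\colon X_1\to X_0$. Any arrow factors into arrows of the first kind and at most one of the second. So $\Psi$ inverts all arrows sent to identities by $\pi\colon J\to\Cc^\op$, $\sigma\mapsto X_0$.

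Let $G^\natural$ be the right Kan extension of $\Psi$ along $\pi$, and let $J_X$ be the fibre of $\pi$ over $X$. For a chain $\sigma$ with a map $X_0\to X$, write $X*\sigma$ for the extended chain. The natural arrows $\sigma\leftarrow X*\sigma\to(X)$ show that $J_X$ is weakly contractible. For $\sigma\in X/\pi$, the natural arrows $\tau\leftarrow X*\tau\to X*\sigma$ show that the category of $\tau\in J_X$ over $\sigma$ is weakly contractible. Thus $J_X\to X/\pi$ is initial, and $G^\natural\circ\pi\simeq\Psi$. Every step is natural in $G$.

Suppose $G$ comes from $G'$. Then $\Phi$ extends to families with arbitrary maps and arbitrary partial $\alpha$, and its restriction to singletons is $G'$ \cite[Theorem 2.4.3.18]{HA}. The inclusions $(X_0)\to u(\sigma)$ are natural in $\sigma$, and they identify $G'\circ\pi$ with $\Psi$.
\end{proof}

\begin{rem}\label{rem:adj}
Our functors first arise as \emph{covariant} lax monoidal functors on $\Cc^\cl$, with transitions $i_*$. Suppose that these have left adjoints and that the K\"unneth maps $(i\times i')^*(M\boxtimes N)\to i^*M\boxtimes i'^*N$ are invertible. The associated monoidal cartesian fibration over $(\Cc^\cl)^\op$ is then cocartesian, and $\boxtimes$ preserves cocartesian edges. So it defines a functor $G$ as above. The same applies to transformations that commute with the left adjoints.
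\end{rem}

\section{Adding variables to mixed Hodge modules.}\label{s3}
\subsection{Modules on the total space of a coherent sheaf.}
Let $\Fs$ be a coherent sheaf on a compactum $X$. A \emph{presentation} is a surjection $e\colon\Os_U^r\to\Fs|_U$ on an open set. Call a mixed Hodge module on $U\times\C^r$ \emph{invariant} if, for every local section $k$ of $\ker e$, its pullback by $(x,v,t)\mapsto(x,v+tk(x))$ is constant along $t\in\C$.

Let $u\colon\Os_U^{r'}\to\Os_U^r$ be such that $eu$ is again a presentation. Locally there is $k\colon\Os^s\to\ker e$ with $(u,k)$ surjective, and the pullback of an invariant $M$ by $(u,k)$ is constant along $\C^s$. Hence $u$ is non-characteristic for $M$, and $u^\dagger M$ is invariant. If $eu_0=eu_1$, the pullback of $M$ is constant along the line $tu_1+(1-t)u_0$. This gives isomorphisms $u_0^\dagger M\simeq u_1^\dagger M$, which are transitive by the same argument with a plane. So the categories of invariant modules for different presentations are canonically equivalent, and they glue to a stack on $X$.

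\begin{defi}
$\MHM(X,\Fs)$ is the category of sections of this stack whose pullback to $\hat X\times\C^r$, for a global presentation of $\Fs$ on $\hat X$, has a polarisable extension to $\hat X\times\PP^r$.
\end{defi}

By (M2), the condition does not depend on the presentation. It implies the same condition for every submersion $K\to X$ from a Stein compactum, since $\hat K$ maps to $\hat X$ and polarisations descend along $\hat K\to K$. Likewise $\MHM(X,0)=\MHM(X)$. The category $\MHM(X,\Fs)$ is abelian and embeds fully faithfully in $\MHM(\hat X\times\C^r)$, so (W1) applies to it.

Working on presentations, we obtain the following exact functors.
\begin{itemize}
\item A pullback $q^\dagger\colon\MHM(X,\Fs')\to\MHM(X,\Fs)$ for each surjection $q\colon\Fs\to\Fs'$.
\item An external product with values in $\MHM(X\times X',p_1^*\Fs\oplus p_2^*\Fs')$.
\item For a closed immersion, $i_*\colon\MHM(Y,i^*\Fs)\to\MHM(X,\Fs)$. It is an equivalence onto the modules supported over $Y$, because $\ker e$ surjects onto $\ker i^*e$.
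\item The functors $j_!j^*,j_*j^*,\psi_g,\varphi_g,\xi_g$, where $g$ is a function defined by a linear form $\Fs\to\Os$, up to a constant.
\end{itemize}
We shift underlying complexes by $[-r]$ and weights by $-r$, so that $q^\dagger$ lifts $q^*$ and preserves weights. The associativity, commutativity and composition constraints are those of the underlying complexes. They are coherent because $\rat$ is faithful. Until Theorem \ref{thm:L}, $\rat$ is computed on local presentations.

The next proof combines Beilinson's acyclic objects \cite{Bei87} with a construction of Nori \cite[\S2]{Nor02}.

\begin{lem}\label{lem:A1}
The functor $p^\dagger\colon\Db(\MHM(X,\Fs))\to\Db(\MHM(X,\Fs\oplus\Os))$ is fully faithful. Its image contains every module whose perverse sheaf is constant along the last coordinate $t$.
\end{lem}
\begin{proof}
Let $T^k=H^kp_*$, computed on $\PP^1$. By Artin vanishing, $T^k=0$ unless $k\in\{-1,0\}$. Moreover $T^{-1}p^\dagger=\id$ and $T^0p^\dagger=0$. Call $M$ acyclic if $T^{-1}M=0$. Subobjects of acyclic objects are acyclic.

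Every $M$ is a quotient of an acyclic object. Choose $a\in\C$ such that no component of the support of a cohomology sheaf of $\rat M$ lies in $\{t=a\}$, and let $j$ be the inclusion of $\{t\ne a\}$. Then $j_!j^*M\to M$ is surjective. The direct image of its source is a direct image with proper supports along $\PP^1\smallsetminus\{a\}$, so it lies in degrees $\geqslant0$. Thus $T^0$ has a left derived functor $R$, with cohomology $T^k$. With $L=p^\dagger[-1]$, the universal property of $\Db$ gives $RL\simeq\id$.

Add a variable $t'$. Let $M'$ be the pullback of $M$ that is constant along $t'$, and now let $j$ be the inclusion of $\{t\ne t'\}$. By (M3) there is an exact sequence $0\to\Delta_*M\to j_!j^*M'\to M'\to0$. Take direct images along $t$ and put $\Theta^kM=T^k(j_!j^*M')$. We get a natural exact sequence
\[0\to\Theta^{-1}M\to p^\dagger T^{-1}M\to M\to\Theta^0M\to p^\dagger T^0M\to0.\]
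On sheaves, $\Theta^k$ is the $k$-th cohomology of the cone of $p^*p_*\to\id$. So all $\Theta^kM$ vanish if $\rat M$ is constant along $t$. This proves the second assertion.

For acyclic $M$ the sequence is short exact, and $R\Theta^0M=0$ by $\rat$. It therefore defines $\varepsilon\colon LR\to\id$ with $R\varepsilon$ and $\varepsilon L$ invertible. By \cite[5.2.7.4]{HTT}, $LR$ is a colocalisation. As $RL\simeq\id$, the functor $L$ is fully faithful.
\end{proof}

\subsection{Passing to infinitely many variables.}
Fix an infinite cardinal $\kappa$ bounding the number of isomorphism classes of coherent sheaves on a compactum. Let $B$ be a family of at most $\kappa$ coherent sheaves on $X$. Define $\MHM(X,B)$ as the filtered colimit of the $\MHM(X,\bigoplus B')$ over the finite subfamilies $B'$. Call $B$ \emph{universal} if each coherent sheaf occurs $\kappa$ times.

By Lemma \ref{lem:A1}, $\MHM(X)\subset\MHM(X,B)$ consists of the modules whose perverse sheaf is constant along the added variables. It is closed under subquotients and extensions. Let
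\[\Lc(X,B)\subset\Db(\MHM(X,B))\]
be the stable subcategory of complexes with cohomology in $\MHM(X)$.

A morphism $(Y,B')\to(X,B)$ consists of a closed immersion $i$, an injection of index sets, and surjections $i^*\Fs\to\Fs'$ between corresponding members. These pairs form a symmetric monoidal category. By the universal property of $\Db$, the functors $i_*q^\dagger$ and $\boxtimes$ make $\Lc(-,-)$ a lax symmetric monoidal functor on it. The projection to $\Cpt^\cl$ is symmetric monoidal. It is a cocartesian fibration, with transport $B'\mapsto i_*B'$. Left Kan extension therefore gives a lax symmetric monoidal functor on $\Cpt^\cl$,
\[\Lc(X)=\colim_B\Lc(X,B),\]
which receives a transformation from $\Db(\MHM(X))=\Lc(X,\emptyset)$.

\begin{prop}\label{prop:univ}
If $B$ is universal, then $\Lc(X,B)\simeq\Lc(X)$. If $X$ is Stein, then $\Db(\MHM(X))\simeq\Lc(X)$.
\end{prop}
\begin{proof}
Consider two morphisms $B'\to B''$ of finite families with disjoint images, given by surjections $q_0,q_1\colon\bigoplus B''\to\bigoplus B'$. The map $tq_1+(1-t)q_0$ is surjective for all $t$. Pullback along it is an exact functor $Q\colon\MHM(X,B')\to\MHM(X,B''\sqcup\{\Os\})$. By (M3), $\psi_tQ=q_0^\dagger$ and $\psi_{t-1}Q=q_1^\dagger$. By Lemma \ref{lem:A1}, $Q$ factors through $p^\dagger$ on $\Lc(X,B')$. Hence $q_0^\dagger\simeq q_1^\dagger$ on $\Lc(X,B')$, by an isomorphism that is the identity on $\MHM(X)$.

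Two morphisms from a finite family to a universal one can both be compared in this way with a third. So every endomorphism of a universal family acts as the identity on the groups $\Hom(M,M'[k])$, for $M,M'\in\MHM(X)$. It therefore induces an equivalence. Any two universal families map to each other, so all morphisms between them induce equivalences.

Fix a universal $B_0$. The natural arrows $B\to B\sqcup B_0\leftarrow B'\sqcup B_0$ show that the universal families $B$ under a given $B'$ form a weakly contractible category. So universal families are cofinal and, taking $B'=\emptyset$, their category is weakly contractible. This proves the first claim.

If $X$ is Stein, there are morphisms $\emptyset\to B_0\to B_1\to B_1\sqcup B_0$ where $B_1$ consists of free sheaves. The composite $\emptyset\to B_1$ induces an equivalence by Lemma \ref{lem:A1}, and so does $B_0\to B_1\sqcup B_0$. Hence all three arrows do.
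\end{proof}

\subsection{Analytic subsets.}
\begin{prop}\label{prop:closed}
Let $B$ be universal and let $Z\subset X$ be analytic.
\begin{enumerate}
\item In $\Db(\MHM(X,B))$, the inclusion of the complexes with cohomology supported over $Z$ has both adjoints. They are compatible with $\rat$, hence preserve $\Lc(X)$.
\item If $i\colon Z\to X$ is a submanifold, $i_*$ identifies $\Db(\MHM(Z,i^*B))$ with this subcategory.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be defined over a finite $B'\subset B$, with cohomology in degrees $[a,b]$. Add to $B'$ a large number $N$ of copies of the ideal of $Z$. Their inclusions in $\Os$ define functions $g_1,\dots,g_N$, with common zero locus $Z_N$. Over $Z$ this locus is everything. Over $X\smallsetminus Z$ it is a linear subspace of codimension $N$ in the new variables.

(1) Let $\Gamma_NM\to M$ be the fibre of the map from $M$ to the \v Cech complex of the $j_*j^*M$, for the open sets $\{g_l\ne0\}$. If $C$ has cohomology supported over $Z$, then $\map(C,\Gamma_NM)\simeq\map(C,M)$. On sheaves, the cone of $R\Gamma_Z\rat M\to\rat\Gamma_NM$ is the direct image of a complex over $X\smallsetminus Z$, and it lies in degrees $\geqslant a+N$. The complex $R\Gamma_Z\rat M$ lies in degrees $\leqslant m$ for some $m$ independent of $N$. So for large $N$ the object $M_Z=\tau^{\leqslant m}\Gamma_NM$ lifts $R\Gamma_Z\rat M$.

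Let $M'$ be the cone of $M_Z\to M$, so that $R\Gamma_Z\rat M'=0$. After adding $N'$ further copies of the ideal, $\Gamma_{N'}M'$ lies in degrees tending to infinity with $N'$. Any map $C\to M'[k]$ thus becomes zero in the colimit. Hence $M\mapsto M_Z$ is the right adjoint. The left adjoint is obtained dually, using $j_!j^*$.

(2) It remains to prove full faithfulness. Suppose that the cohomology of $M$ is supported over $Z$. By \eqref{eq:xi}, $M$ is naturally quasi-isomorphic to $\Phi M=\varphi_{g_N}\cdots\varphi_{g_1}M$, whose terms are supported on $Z_N$. This is Beilinson's argument, as used in \cite[2.23]{Sai90}.

Let $c$ be the codimension of $Z$. For $I\subset\{1,\dots,N\}$ of size $c$, let $U_I$ be the locus over $Z$ where the $g_l$, $l\in I$, give a basis of the conormal space. Locally $g_l=\sum_{n\leqslant c}v_{ln}x_n$, with $x_1,\dots,x_c$ equations of $Z$. By Cramer's rule, $U_I$ is the complement in $Z_N$ of $\{\det(v_{ln})_{l\in I}=0\}$. So, on modules supported on $Z_N$, the \v Cech complex $RM$ of the $j_*j^*M$ for the $U_I$ is an exact functor of $M$. Its terms are supported over $Z$.

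The $N\times c$ matrices of rank $<c$ have codimension $N-c+1$. Hence the fibre of $\Phi M\to R\Phi M$ lies in degrees $\geqslant a+N-c+1$, and $M\simeq\tau^{\leqslant b}R\Phi M$ for $N>b-a+c$. If the terms of $M$ are supported over $Z$, so are all the complexes involved. Thus $\tau^{\leqslant b}R\Phi$ is inverse to $i_*$ on complexes whose cohomology is supported over $Z$, is defined over $B'$, and lies in degrees $[a,b]$. We conclude by passing to the colimit.
\end{proof}

\subsection{Pullbacks and tensor products.}
Let $G,G'\colon\Cpt^\op\to\CAlg(\Cat)$. A \emph{lax morphism} $\delta\colon G\to G'$ is a coherent family of lax symmetric monoidal exact functors with transformations $f^*\delta\to\delta f^*$. Formally, it is a fibrewise exact map of the associated fibrations over $\Cpt^\op\times\mathrm{Fin}_*$ that preserves inert edges.

\begin{thm}\label{thm:L}
$\Lc$ extends to a functor $\Cpt^\op\to\CAlg(\Cat)$ with the following properties.
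\begin{enumerate}
\item $\Lc(X)$ has a bounded t-structure with heart $\MHM(X)$, and $H^kf^*$ is Saito's functor. Moreover $\Lc(X)=\colim\Lc(X')$, where $X'$ runs over the compact neighbourhoods of $|X|$.
\item $\Lc(X)$ has a bounded weight structure. Its heart consists of the sums of objects $M[-w]$ with $M$ pure of weight $w$. The functors $f^*$ and $\otimes$ preserve weights $\leqslant0$.
\item $\delta$ extends to a lax morphism $\Lc\to\Ec$. Its first component $\rat$ is symmetric monoidal and commutes with pullbacks.
\item $\Lc(X)$ has internal homomorphisms, compatible with $\rat$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{prop:closed}, $i_*$ has a left adjoint, and the K\"unneth maps are invertible by $\rat$. On a small presentation, the fibre of $M\to i_*i^*M$ has no stalks over the submanifold. So $i^*$ is computed there by the \v Cech complex of local equations, which is Saito's definition of $H^ki^*$.

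Let $\one_X$ be the constant module, placed in ordinary degree $0$. Let $f\colon Y\to X$ be a submersion and let $B$ be finite. By (M3), the functor $\gamma_f^*(-\boxtimes\one_Y)$ on $\Db(\MHM(X,B))$ is t-exact up to shift, and it induces $f^\dagger$ on hearts. By the universal property of $\Db$, it is the functor induced by $f^\dagger$. For $f=\id$ this shows that $-\otimes\one_X$ acts as the identity on the groups $\Hom(M,M'[k])$, so it is an equivalence. Thus $\Lc$ has units, and Proposition \ref{prop:coh} applies.

For the inclusion of $X$ in a neighbourhood, the same argument shows that $f^*$ acts on these groups by restriction. This gives (1). The weight structure comes from (W1) and (W2). Since $i_*$ and $\boxtimes$ are weight-exact, $i^*$ preserves weights $\leqslant0$, which gives (2).

(3) We first work on Stein compacta, where $\Lc=\Db(\MHM)$. The objects $\delta M$, for $M$ in the heart, span an ordinary category. So $\delta$ is a monoidal transformation for $i_*$ and $\boxtimes$, and it extends to $\Db(\MHM)$.

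Let $G(X)$ be the category of triples $(M,V,V\to\delta M)$ with $V\in\Ec(X)$. It is lax monoidal and covariant for closed immersions, with left adjoints computed componentwise. It has the units $(\one,\one,\id)$. Indeed, one needs $i^*\delta N\to\delta i^*N$ to be invertible when $N=p^\dagger M$ and both $p$ and $p\circ i$ are submersions. Both sides are then $\delta$ of the same module, and the map is the identity on sheaves.

Proposition \ref{prop:coh} gives morphisms $\Lc\leftarrow G\to\Ec$ of functors to $\CAlg(\Cat)$. The first has the fibrewise right adjoint $M\mapsto(M,\delta M,\id)$. Composing it with the second gives the lax morphism $\delta$. As above, $\delta$ commutes with pullback by submersions.

For general $X$, apply $\colim_U\lim_{K\to U}$ to this diagram. Here $U$ runs over the open neighbourhoods of $|X|$, and $K$ over the Stein compacta mapping to $U$. The functor $\Ec$ and the spaces of maps $V\to\delta M$ satisfy descent for finite covers of $|K|$ by Stein compacta. So their limits can be computed on the finite intersections of small closed balls in $U$. We recover $\Ec(X)$, and (1) gives a functor $\Lc(X)\to\colim_U\lim_K\Lc(K)$. Pulling back $G$ along it gives the category of triples for the functor $\delta\colon\Lc(X)\to\Ec(X)$ obtained by gluing. This is functorial in $X$.

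(4) Let $a\colon Z^\circ\to X$ be Zariski locally closed. Let $\Lc(Z^\circ;X)$ be the quotient of $\Lc(X)$ by the tensor ideal of objects with no stalks on $Z^\circ$. By Proposition \ref{prop:closed}, the quotient functor $a^*$ is part of adjunctions $(a^*,a_*)$ and $(a_!,a^!)$ compatible with $\rat$.

By induction on supports, $\Lc(X)$ is generated by objects $a_!\VV$, with $Z^\circ$ smooth and $\VV$ an admissible variation. By (M3) and (M4), the tensor product of variations is the usual one, so $\VV$ is dualisable. Since $a_!\VV\otimes-\simeq a_!(\VV\otimes a^*-)$, we may take $\iHom(a_!\VV,-)=a_*(\VV^\vee\otimes a^!-)$.
\end{proof}

The structure maps of $\delta$ are invertible for pullbacks of variations and for tensor products with variations. Again, on the heart both sides are $\delta$ of the same module, and the map is the identity on sheaves.

\section{Absolute Hodge cohomology and direct images.}\label{s4}
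\subsection{Changing the mapping spectra.}
\begin{constr}\label{constr}
For $G=\Lc$ or $\Ec$, let $\Tc_G$ be the category of sections of the cocartesian fibration classified by $X\mapsto\mathrm{Ind}(G(X)^\op)$. An object is a family of exact functors $\Phi_X\colon G(X)\to\mathrm{Sp}$ with coherent maps $\Phi_X\to\Phi_Yf^*$. We use the fibrewise tensor product. Evaluation at $(X,M)$ is corepresented by a compact object $h_{X,M}$, and
\[h_{X,M}(Y,N)=\bigoplus_{f\colon Y\to X}\map(f^*M,N),\qquad h_{X,M}\otimes h_{X',M'}=h_{X\times X',M\boxtimes M'}.\]
The $h_{X,P}$ with $P$ of weight $0$ generate $\Tc_\Lc$. Their mapping spectra are connective by Theorem \ref{thm:L}(2). So they generate a t-structure compatible with $\otimes$, whose truncations are computed valuewise on objects of weight $0$.

Composition with $\delta$ is a lax monoidal functor $\delta^*\colon\Tc_\Ec\to\Tc_\Lc$. We define the commutative algebra
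\[\Gamma^{\mathrm{abs}}=\tau_{\geqslant0}\,\delta^*\one\in\CAlg(\Tc_\Lc).\]
For $M\in\MHM(X)$ pure of weight $w$ we have, in cohomological notation,
\begin{equation}\label{eq:abs}
\Gamma_X^{\mathrm{abs}}(M)=\tau^{\leqslant-w}\map_\Ec(\one,\delta M).
\end{equation}
Let $\DHo(X)^\op$ be the stable subcategory of $\mathrm{Mod}_{\Gamma_X^{\mathrm{abs}}}(\mathrm{Ind}(\Lc(X)^\op))$ generated by the free modules on objects of $\Lc(X)$. This is a functor $\Cpt^\op\to\CAlg(\Cat)$ under $\Lc$. For $M,N\in\Lc(X)$ we have
\begin{equation}\label{eq:hom}
\map_{\DHo(X)}(M,N)=\Gamma_X^{\mathrm{abs}}(\iHom(M,N)).
\end{equation}
Indeed, $(\Phi\otimes h_M)(N)=\Phi(\iHom(M,N))$ holds for corepresentable $\Phi$, hence for all $\Phi$.

The functor $\delta^*$ is defined fibrewise, and it lifts to $\Gamma^{\mathrm{abs}}$-modules as a lax monoidal functor. Its fibrewise left adjoints send the free module on $M$ to $\delta M$. Passing to these adjoints \cite{HHLN23} extends $\delta$ to a lax morphism $\DHo\to\Ec$. Its first component $\rat$ is monoidal and commutes with pullbacks, since this holds on generators.
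\end{constr}

By \eqref{eq:hom}, the functor $\Lc(X)\to\DHo(X)$ preserves internal homomorphisms. So $\DHo(X)$ has them, compatibly with $\rat$. If $P$ and $P'$ have weight $0$, then $\iHom(P,P')$ has weights $\geqslant0$, and \eqref{eq:hom} is connective. Hence $\DHo(X)$ is the stable envelope of these objects. Formula \eqref{eq:abs} gives Theorem \ref{A}(4).

Let $\Wc(X)$ be the stable envelope of the full additive subcategory of $\Ec(X)$ spanned by the $\delta P$, with $P$ of weight $0$. Then $\delta$ factors as
\[\DHo(X)\xrightarrow{\ \delta_\Wc\ }\Wc(X)\to\Ec(X).\]
By \eqref{eq:abs}, $\delta_\Wc$ preserves $\map(\one,-)$. By (M1) and (W3), $\Wc(X)$ has a bounded t-structure, for which $\rat$ is t-exact and conservative. Objects and morphisms of $\DHo(X)$ and $\Wc(X)$ extend to compact neighbourhoods of $|X|$. We use this whenever we work near a point outside $|X|$.

\begin{lem}\label{lem:H0}
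Let $T\in\Wc(X)$ lie in degrees $\geqslant d$ and have support of dimension $\leqslant d$.
\begin{enumerate}
\item $\Hom(\one,T[k])=0$ for $k<0$, and $\Hom(\one,T)$ injects into $H^0(X,\rat T)$.
\item A section lies in the image if it does so locally outside an analytic subset $Z'$ of dimension $<d$.
\item Suppose that $d=\dim X$ and that $T$ is a variation outside $Z'$. Then the image consists of the sections lying in $W_0\cap F^0$ of this variation.
\end{enumerate}
\end{lem}
\begin{proof}
For pure $M$ of weight $w$ we have $\map_\Wc(\one,\delta M)=\tau^{\leqslant-w}\map_\Ec(\one,\delta M)$. Together with Lemma \ref{lem:depth}, this gives the vanishing. It also shows that, for $H=W_dH^dT$,
\[\Hom_\Wc(\one,T)=\Hom_\Wc(\one,H[-d])=\Hom_\Ec(\one,H[-d]).\]
By \eqref{eq:del}, this is the space of sections that vanish in the lowest cohomology sheaf of $\rat(H^dT/H)$, and then in that of $\DR H/F^0$. The conclusions of Lemma \ref{lem:depth} are stable under extensions. So both conditions can be tested outside $Z'$.
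\end{proof}

\begin{prop}\label{prop:t}
$\DHo(X)$ has a bounded t-structure for which $\rat$ is t-exact and conservative. Its heart contains $\MHM(X)$ as a full subcategory closed under subquotients, with the same pure objects. The recollements of $\Lc(X)$ extend to $\DHo(X)$.
\end{prop}
\begin{proof}
Let $M,M'$ be pure and put $N=\iHom(M,M')\in\Lc(X)$. The complex $\rat N$ lies in ordinary degrees $\geqslant0$. For a suitable stratification, $N$ is an iterated extension of objects $a_*a^!N$, where $a$ is the inclusion of a stratum of some dimension $d$. Each of these satisfies the hypothesis of Lemma \ref{lem:H0}.

So $\Hom_{\DHo}(M,M'[k])=0$ for $k<0$, and $\Hom_{\DHo}(M,M')$ injects into morphisms of perverse sheaves. These morphisms preserve $F$, by $\delta$. Now (M1) and (W3) give the t-structure.

Morphisms in the heart preserve $F$ and $W$, so $\MHM(X)$ is a full subcategory. To see that it is closed under subobjects, divide by the lowest weight piece of the subobject and use induction. Finally, the functors $j_!\one\otimes-$ and $\iHom(j_!\one,-)$ define a recollement, by $\rat$.
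\end{proof}

We define $\DHo(Z^\circ;X)$ and the functors $a^*,a_*,a_!,a^!$ as for $\Lc$.

\subsection{Direct images.}
\begin{thm}\label{thm:push}
If $f\colon Y\to X$ is good, then $f^*\colon\DHo(X)\to\DHo(Y)$ has a weight-exact right adjoint $f_*$. It is compatible with $\rat$ and with $\delta$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:DT} and (W2), the direct image in $\Ec$ induces a functor $f_*\colon\Wc(Y)\to\Wc(X)$. For $C\in\DHo(X)$ and $M\in\DHo(Y)$ of weight $0$, the spectrum $\map(f^*C,M)$ is connective. So its map to $\map_\Ec(\delta C,f_*\delta M)$ lifts to the connective cover. By (W2), we get for all $C$ and $M$ a natural map
\[\theta\colon\map(f^*C,M)\to\map_\Wc(\delta_\Wc C,f_*\delta_\Wc M).\]
It is invertible for $C=\one$, by \eqref{eq:abs}. It is also invertible when $C$ is a polarisable variation $\UU$ on all of $X$, since $\delta$ commutes with pulling back $\UU$ and with tensoring by its dual.

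Fix $M$, and consider pairs $G=(N,u)$ with $N\in\DHo(X)$ and $u\colon f^*N\to M$. Put
\begin{align*}
T(G)&=\mathrm{cofib}(\delta_\Wc N\to f_*\delta_\Wc M),\\
\map(C,G)&=\mathrm{cofib}(\map(C,N)\to\map(f^*C,M)).
\end{align*}
Let $\iHom(C,G)$ denote the pair $f^*\iHom(C,N)\to\iHom(f^*C,M)$. Then
\begin{equation}\label{eq:G}
\begin{gathered}
\map(C,G)\simeq\map_\Wc(\one,T(\iHom(C,G))),\\
\rat T(\iHom(C,G))\simeq\iHom(\rat C,\rat T(G)).
\end{gathered}
\end{equation}
Since $\rat$ is conservative on $\Wc(X)$, the spectrum $\map(C,G)$ vanishes whenever the last complex does. So it suffices to find $G$ with $T(G)=0$. Then $N$ represents $\map(f^*-,M)$, and $\delta_\Wc N\simeq f_*\delta_\Wc M$ gives the other assertions.

Start with $N=0$, and suppose $T=T(G)\ne0$. Let $Z$ be an irreducible component of its support, of maximal dimension $d$. Choose $k$ minimal, and then $w$ minimal, such that $\gr^W_wH^kT$ has a nonzero summand with strict support $Z$. This summand restricts to $\VV[d]$ on a smooth dense Zariski open subset $a\colon Z^\circ\to X$ of $Z$, where $\VV$ is a polarisable variation. Shrink $Z^\circ$ so that, near $Z^\circ$, all $\gr^WH^*T$ are supported on $Z^\circ$ and lisse there. Put $C=a_!\VV[d-k]$. The inclusion of $\VV$ in the lowest cohomology sheaf defines $s\colon\rat C\to\rat T$.

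We claim that $s$ lifts to $\pi_0\map(C,G)$. The object $T(\iHom(C,G))$ satisfies the hypothesis of Lemma \ref{lem:H0}. So we may replace $X$ by a small ball around a point of $Z^\circ$. There $s$ comes from a morphism $\delta_\Wc C\to T$, by the choice of $k$ and $w$. Extend $\VV$ to a variation $\UU$ on the ball by a retraction. The fibre of $\UU\to a_*\VV$ has no stalks on $Z^\circ$, and $T$ is supported on $Z^\circ$. So \eqref{eq:G} and $\theta$ give
\[\map(C,G)\simeq\map(\UU[d-k],G)\simeq\map_\Wc(\delta_\Wc\UU[d-k],T).\]
The composite $\delta_\Wc\UU[d-k]\to\delta_\Wc C\to T$ is the required lift.

A lift of $s$ is a map $C[-1]\to N$ together with a nullhomotopy of $f^*C[-1]\to M$. Replacing $N$ by the cone of this map gives a new pair $G'$, and $\rat T(G')$ is the cone of $s$. Its generic total rank along $Z$ is smaller, and nothing changes outside $Z$. Doing this for each of the finitely many components of dimension $d$ lowers the maximum of their generic ranks. We conclude by induction on this maximum and on $d$.
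\end{proof}

\begin{cor}\label{cor:open}
Let $g\colon P\to P'$ be good. Let $a\colon X\to P$ and $a'\colon X'\to P'$ be Zariski locally closed, with $g(X)\subset X'$. Then $g^*\colon\DHo(X';P')\to\DHo(X;P)$ has the right adjoint $a'^*g_*a_*$, compatible with $\rat$. It is an equivalence if $X\to X'$ is an isomorphism.
\end{cor}
\begin{proof}
By $\rat$, the functor $g_*a_*$ takes values in the image of $a'_*$. This gives the adjunction. In the second case, the unit and counit are invertible by $\rat$.
\end{proof}

\begin{rem}
Some hypothesis on $f$ is needed. Let $f$ be the map from a compact connected manifold $Y$ of dimension $n$ to a point, and suppose that $f_*$ exists compatibly with $\rat$. Then $H^k(Y)$ has weights $\geqslant k$, and the Gysin map of a point shows that $H^{2n}(Y)$ has weight $2n$. By Poincar\'e duality, $H^1(Y)$ is pure of weight $1$. This is impossible for a Hopf surface.
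\end{rem}

\subsection{The heart.}
The first step below follows the classical treatment of admissible normal functions \cite{Sai96}.

\begin{thm}\label{thm:heart}
The heart of $\DHo(X)$ is $\MHM(X)$.
\end{thm}
\begin{proof}
Let $H$ be in the heart, with support $Z$ of dimension $d$. We argue by induction on $d$. Choose an analytic $Z'$ of dimension $<d$ such that $Z^\circ=Z\smallsetminus Z'$ is smooth of dimension $d$ and $\gr^WH$ is lisse on it.

\emph{Step 1: in $\DHo(Z^\circ;X)$, the object $H$ is isomorphic to some $M\in\MHM(X)$.}
By resolution of singularities and Corollary \ref{cor:open}, we may assume $Z=X$. Let $j$ be the inclusion of $Z^\circ$. On $Z^\circ$, the object $\delta H[-d]$ with its weight filtration is a graded-polarisable variation of mixed Hodge structure $\VV$. Suppose it is admissible. Then Lemma \ref{lem:H0}(3), applied to $j_*(\VV^\vee\otimes H[-d])$, lifts the identity to an isomorphism $\VV[d]\to H$ on $Z^\circ$.

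To prove admissibility, we may pull back to the germ of a disc and assume that the monodromy is unipotent. Let $\UU$ be the top weight quotient of $\VV$, with kernel $\VV'$. By induction on the weights, $\VV'$ is admissible, and it represents the corresponding subobject of $H$. So $H$ defines a class in $\Hom_{\DHo}(\one,j_*\WW[1])$, where $\WW=\UU^\vee\otimes\VV'$ is admissible of negative weights. Let $\VV_1$ be the associated extension of $A$ by $\WW$. As $\VV$ is a quotient of $\UU\otimes\VV_1$, it suffices to treat $\VV_1$.

The filtered de Rham complex of $j_*\WW$ is the logarithmic complex of Deligne's extension $\overline{\mathscr W}$ \cite[3.11]{Sai90}. Hence the filtered connection of $\VV_1$ extends to $\overline{\mathscr W}\oplus\Os e$, with $e\in F^0$ and $\nabla e\in F^{-1}\overline{\mathscr W}\,dt/t$. This is Deligne's extension, and its $\gr_F\gr^W$ is locally free.

Now restrict the class to the origin. We get a morphism of mixed Hodge structures $A\to\mathrm{coker}(N)(-1)$, where $N$ is the logarithm of the monodromy. Let $M_\bullet$ be the relative monodromy filtration of $\WW$. It follows that $1\in A$ has a flat multivalued lift $v$ with $Nv\in M_{-2}$. Placing $v$ in degree $0$ extends $M_\bullet$ to a relative monodromy filtration of $\VV_1$. So $\VV_1$ is admissible.

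\emph{Step 2: the case where $X$ is Stein.}
Choose a function $g$ vanishing on $Z'$, with $\dim(Z\cap\{g=0\})<d$. Let $j$ be the inclusion of $\{g\ne0\}$. By Step 1 and \eqref{eq:xi}, the module $\Xi=\xi_g(j_*j^*M)$ factors the canonical map as
\[j_!j^*H\hookrightarrow\Xi\twoheadrightarrow j_*j^*H.\]
The object $\Xi'=\Xi\times_{j_*j^*H}H$ surjects onto $H$ and contains $j_!j^*H$. The quotient $\Phi=\Xi'/j_!j^*H$ is supported in dimension $<d$, so it lies in $\MHM(X)$. Since $\Xi'$ embeds in $\Xi\oplus\Phi$, Proposition \ref{prop:t} shows that $H\in\MHM(X)$.

\emph{Step 3: the general case.}
By Step 2, the restrictions of $H$ to small balls glue to a mixed Hodge module $M$. It is polarisable because $\gr^WH$ is. The identification $v\colon\rat M\to\rat H$ is locally a morphism of $\DHo$. It suffices to show that its graph underlies a subobject of $M\oplus H$.

More generally, let $H'$ be in the heart, and let $v'\colon\rat M\to\rat H'$ be injective and locally a morphism. We show that its image underlies a subobject. Take a nonzero strict support component $M_0$ of the lowest weight piece of $M$. It is a quotient of $H^0(a_!\VV[d_0])$, for a variation $\VV$ on a stratum of dimension $d_0$. By Lemma \ref{lem:H0}(2), applied to $\iHom(a_!\VV[d_0],H')$, the restriction of $v'$ lifts to $a_!\VV[d_0]\to H'$. This lift factors through $M_0$, by $\rat$. We conclude by induction, using $M/M_0\to H'/M_0$.
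\end{proof}

\begin{rem}\label{rem:open}
For any complex manifold $U$, put $\DHo(U)=\lim\DHo(X)$, over the compact subsets of $U$. All the operations above commute with restriction, by $\rat$, so they pass to the limit. The objects of the limit are locally bounded. Its heart consists of the mixed Hodge modules that are polarisable near each compact subset.
\end{rem}

\section{The realisation functors.}\label{s5}
\subsection{The six operations.}
Fix a compactum $S$. An \emph{ambient space} is a good submersion $P\to S$. An \emph{$S$-variety} is a reduced Zariski locally closed subspace of an ambient space. Morphisms are the holomorphic $S$-maps whose graph is Zariski locally closed. Ambient spaces are stable under products over $S$, and all $S$-maps between them are good.

\begin{thm}\label{thm:six}
$\DHo$ extends to a functor from $S$-varieties to $\CAlg(\Cat)$, with $\DHo(X)\simeq\DHo(X;P)$ for any embedding $X\subset P$. It has the six operations, compatibly with $\rat$. For smooth $f$, the functor $f^*$ has a left adjoint compatible with $\rat$. If $S$ is a point and $A=\Q$, then $\DHo$ is Tubach's functor $\Db(\MHM(-))$ on quasi-projective varieties.
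\end{thm}
\begin{proof}
Put $\DHo(X)=\colim_{X\to P}\DHo(P)/I_X$, where $I_X$ is the ideal of objects whose underlying complex pulls back to zero on $X$. This is functorial in $X$. The product of an embedding with any map is an embedding. So embeddings are cofinal and form a weakly contractible category. On this category the transition functors are equivalences, by Corollary \ref{cor:open}.

The same corollary gives $f_*$. For an embedding $a$, we have $\iHom(M,N)=a^*\iHom(a_!M,a_*N)$. The t-structure and the weights of $\DHo(P)$ pass to the subquotient $\DHo(X)$. Its heart consists of the mixed Hodge modules on $X$ with a polarisable extension.

By $\rat$, the object $\omega=a^!\one$ is dualising. For smooth $f$, the object $f^*\omega$ is also dualising, and $f^*$ intertwines the two dualities. Conjugating $f_*$ by them gives the left adjoint $f_\sharp$.

Every morphism is the composite of a locally closed immersion $a$ and a base change $q$ of an ambient space. Put $f_!=q_*a_!$. By $\rat$, the Thom object $\mathrm{Th}=p_{2\sharp}\Delta_*\one$ of $q$ is invertible, and the purity map $q_\sharp\to q_*(\mathrm{Th}\otimes-)$ is an equivalence. So $f_!$ has a right adjoint $f^!$. Proper base change, the projection formulae and the support property hold by $\rat$. As usual, they make $f_!$ independent of the factorisation.

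For the comparison, let $\mathcal D$ be Tubach's functor on projective manifolds. Its $i_*$ and $\boxtimes$ are derived from the hearts, with the constraints of perverse sheaves. By the last clause of Proposition \ref{prop:coh}, $\mathcal D\simeq\Db(\MHM)^\natural$. So there is a t-exact morphism $\mathcal D\to\Lc\to\DHo$ over $\rat$.

It is an equivalence on a point. Indeed the hearts agree, hence so does $\mathrm{Ext}^1$. Higher extensions vanish in $\mathcal D$ by \cite{Bei86}, and in $\DHo$ by \eqref{eq:del} and \eqref{eq:abs}. By $\rat$, the morphism commutes with $\iHom$ and with direct images to the point. Hence it is fully faithful, and so it is an equivalence. On quasi-projective varieties, both sides are given by the same quotients.
\end{proof}

This completes the proof of Theorems \ref{A} and \ref{B}.

\subsection{Construction of the realisation functors.}
Let $A=\Q$, and let $S$ be a Stein compactum with $|S|$ semianalytic. The ring $\Os(S)$ is excellent and of finite dimension. A quasi-projective $\Os(S)$-scheme $X$ has an analytification, which is smooth if $X$ is regular (see \cite{Ben24} and the references there). Its reduction is an $S$-variety, and we write $\DHo(X)$ for the associated category. Singular Stein compacta are included, as closed subschemes of $\mathrm{Spec}\,\Os(S)$.

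Following \cite{Tub25,RT24}, Nori motives are $\DN(X)=\mathrm{Mod}_{\mathscr N}(\DM(X))$, where $\mathscr N$ is the Nori algebra pulled back from $\mathrm{Spec}\,\C$. The functor $\Nor=-\otimes\mathscr N$ commutes with the six operations on constructible objects. Motivic weights are generated in weight $0$ by the $g_*\one_V(n)[2n]$, with $V$ regular and $g$ projective. The perverse t-structure of \cite{RT24} is taken for the dimension function given by analytification.

\begin{thm}\label{thm:real}
$\DHo$ extends to a coefficient system on finite type $\Os(S)$-schemes. There are morphisms of coefficient systems $\Hdg\colon\DM_c\to\DHo$ and $R_H\colon\DN_c\to\DHo$, with $R_H\circ\Nor\simeq\Hdg$. They commute with the six operations and are weight-exact. The functor $R_H$ is t-exact.
\end{thm}
\begin{proof}
\emph{Construction.} On quasi-projective schemes, the required adjoints exist by Theorem \ref{thm:six}. Smooth base change, the projection formula, localisation and homotopy invariance hold by $\rat$. The Tate object is invertible, because $\rat$ is conservative and commutes with $\iHom$. Zariski descent extends this coefficient system to finite type schemes \cite[Appendix A]{Tub25}. The remaining assertions reduce to the quasi-projective case.

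By \cite{DG22} there is a unique morphism $\mathcal{SH}\to\mathrm{Ind}\,\DHo$. It factors through $\mathcal{SH}_\Q$, which equals $\DM$ because $-1$ is a square \cite[\S16.2]{CD19}. It sends the generators $f_\sharp\one(n)$ into $\DHo$. This defines $\Hdg$.

By uniqueness and Theorem \ref{thm:six}, $\Hdg$ is compatible with Tubach's functor under base change from $\C$. Over $\C$, his functor $R_H$ amounts to a map of algebras $\Hdg\mathscr N\to\one$. Pulling it back to $X$ and extending scalars along it defines $R_H$, and gives $R_H\circ\Nor\simeq\Hdg$.

\emph{The operations.} A morphism of coefficient systems commutes with $f^*$, $\otimes$, $f_\sharp$, $f_!$, with proper direct images, and with $f^!$ for smooth $f$ \cite[\S3]{Ayo10}. The other operations are built from these and from $j_*$ for open immersions $j\colon U\to X$. For $\iHom$, use $\iHom(f_\sharp\one,-)=f_*f^*$.

By resolution of singularities, $\DM_c(U)$ is generated by the $g_*\one_V(n)$, with $V$ regular and $g$ projective. We may write $V$ as the complement of a strict normal crossing divisor in a regular scheme $\overline V$ that is projective over $X$. By localisation and Mayer--Vietoris, it is enough to show that $\Hdg$ commutes with $i^!\one$, for $i\colon Z\to\overline V$ a closed immersion of regular schemes.

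Locally, $Z$ is the transversal intersection of the zero section $s$ of $p\colon\mathbb A^c_{\overline V}\to\overline V$ with the graph of $c$ equations of $Z$. The exchange map $i^*s^!\one\to i^!\one$ is invertible in $\DM$ by absolute purity \cite[14.4.1]{CD19}. It is invertible in $\DHo$ by $\rat$. Finally $\Hdg$ commutes with $s^!\one$, because $s^!p^!=\id$. So $\Hdg$ commutes with the six operations. So does $R_H$, since the image of $\Nor$ generates $\DN_c$.

\emph{Weights and t-structures.} For regular $V$, the unit $\one_V$ has weight $0$. Projective direct images are weight-exact by Theorem \ref{thm:push}. So both functors are weight-exact.

For t-exactness we may assume that $X$ is affine, hence a limit of affine $\C$-schemes $X_\alpha$ of finite type. By continuity \cite{RT24}, an object of the ordinary heart of $\DN_c(X)$ is pulled back from the ordinary heart of some $X_\alpha$. Over $X_\alpha$ we have Tubach's functor, so $\rat\circ R_H$ is exact for the ordinary t-structures. It commutes with $a^*$ and $a^!$ for locally closed immersions. The perverse t-structures are glued from the ordinary ones with the same dimension function, so $\rat\circ R_H$ is perverse t-exact. Hence so is $R_H$.
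\end{proof}

\end{document}
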